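# Exact simulation of diffusion bridges in high dimensions, with matching lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rejection sampler that produces independent, exactly distributed bridges of multivariate diffusions with additive noise and known time reversal. Each proposal is a single path, run forwards or backwards according to the toss of a coin. For smooth Langevin diffusions in $\mathbb R^d$ that contract at unit rate at large distances, the sampler can be implemented without discretization error. If the end-points have norm at most $\sqrt d$ and the interval has length $\Delta\ge1$, the expected cost is at most $\Delta\,d^{C}\exp(Cde^{-\Delta})$. Conversely, every algorithm has cost at least $d^{-C}\exp(cde^{-\Delta})$, even if the potential is strongly convex and only an approximate value of the bridge at one time is required. The transition to polynomial cost therefore occurs at $\Delta=\log d-\log\log d+O(1)$. If only the forward drift is available, an arbitrarily small non-reversible perturbation of the Ornstein–Uhlenbeck drift forces a cost exponential in $d$, however long the interval is. As an application, we obtain a positive unbiased estimator of the likelihood of a discretely observed diffusion, with an explicit variance bound.

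## 1. Introduction

This paper presents an exact method of simulating multivariate diffusion bridges, and determines how long the time interval must be for bridge simulation to be feasible in high dimensions. The question comes from inference for discretely observed diffusions, where the EM-algorithm and the Gibbs sampler need the unobserved paths between the observations.

The construction is as follows. A stationary path on $[0,\Delta]$ can be turned into a path from $a$ to $b$ by attaching two diffusions to it. One starts at $a$ and is steered so that it joins the path at time $\Delta/2$. The other does the same from $b$ in reversed time. After weighting by two Girsanov densities $G$ and $G^*$, the result has the law of the bridge. The weight $GG^*$ is unbounded, and it is adapted to neither direction of time. However, $GG^*\le(G^2+G^{*2})/2$, and the square of a Girsanov density is, up to a controlled factor, the density obtained by doubling the steering. We therefore toss a coin, and simulate the path either forwards with the first steering doubled or backwards with the second steering doubled. This mixture dominates the target, so rejection sampling applies.

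Many bridge samplers correct a process that is forced towards $b$ by importance sampling or a Metropolis–Hastings step; see Roberts and Stramer [23], Delyon and Hu [17] and Schauer, van der Meulen and van Zanten [24]. The algorithms of Beskos, Papaspiliopoulos and Roberts [6, 7] are exact, but their cost typically grows exponentially in $d\Delta$. Bladt and Sørensen [12] showed that time reversal makes long bridges cheap in one dimension. They join a forward and a backward path where these cross, and remove the bias by a pseudo-marginal Markov chain; see also the correction by Bladt, Mider and Sørensen [11]. Bladt, Finch and Sørensen [10] used couplings to extend the method to several dimensions, and Jenkins, Pollock, Roberts and Sørensen [20] removed the discretization error in one dimension. In these methods the bridge law is reached only as the limit of a Markov chain. Bayer and Schoenmakers [4] combined forward and reverse paths in a kernel estimator. Recently Blanchet, Jin and Liu [13] obtained exact bridges of general uniformly elliptic diffusions with bounded coefficients. Their cost is polynomial in $\Delta$ for fixed $d$, and their construction uses a spatial grid whose size is exponential in $d$. For unconditioned paths, Chen, Chewi, Rakhlin and Zhang [15] showed that rejection sampling on path space can be efficient in high dimensions.

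Our main result concerns Langevin diffusions, possibly multimodal, that contract at unit rate at large distances. The end-points have norm at most $\sqrt d$, which is the scale of a stationary observation. We prove that the smallest worst-case expected cost $\mathcal N(d,\Delta)$ of an exact bridge satisfies
$$
d^{-C}\exp(c\,de^{-\Delta})\ \le\ \mathcal N(d,\Delta)\ \le\ \Delta\,d^{C}\exp(C\,de^{-\Delta}). \tag{1.1}
$$
For $\Delta\ge\log d$, independent exact bridges are thus available at a cost that is linear in $\Delta$ and polynomial in $d$. For $\Delta=\gamma\log d$ with $0<\gamma<1$, the optimal cost is $\exp(\Theta(d^{1-\gamma}))$. The Ornstein–Uhlenbeck process needs time $\frac12\log d$ to forget an end-point of this size, so the threshold is the length at which both halves of the path have time to mix. In this sense, meeting in the middle is optimal among all algorithms. We also show that ergodicity alone does not make long bridges cheap.

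Several ingredients are borrowed. The steering is the coupling by change of measure of Arnaudon, Thalmaier and Wang [3]; see Altschuler and Chewi [2] for its optimized form. The implementation uses Poisson thinning as in [6, 7], an identity of Crooks [16], and the two-coin algorithm of Gonçalves, Łatuszyński and Roberts [19]. Hiding a direction from an algorithm is a standard device in oracle complexity, a subject that goes back to Nemirovski and Yudin [21]. The main new ideas are the dominating mixture, a discrete steering with a deterministic energy bound, and a convex potential whose bridge takes a hidden detour.

Section 2 contains the sampler and its implementation. The lower bounds are proved in Section 3. Likelihood inference is treated in Section 4, and Section 5 discusses what remains open.

## 2. Diffusion bridge simulation

### 2.1. A rejection sampler

Consider the diffusion in $\mathbb R^d$ given by
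$$
dX_t=\alpha(X_t)\,dt+\sqrt2\,dW_t. \tag{2.1}
$$
Any constant non-singular diffusion matrix reduces to this case by a linear transformation. We assume that $X$ has a positive $C^1$ invariant probability density $\nu$, and put $\alpha^*=2\nabla\log\nu-\alpha$. We also assume that $\alpha$ and $\alpha^*$ are locally Lipschitz and define non-explosive diffusions, whose positive continuous transition densities satisfy
$$
\nu(x)p_t(x,y)=\nu(y)p_t^*(y,x). \tag{2.2}
$$
This says that the time reversal of the stationary process has drift $\alpha^*$. For a Langevin diffusion, $\alpha=-\nabla V$, it holds with $\nu\propto e^{-V}$ and $\alpha^*=\alpha$.

We write $\nu[f]=\int f\nu\,dx$ and $s=\Delta/2$. The law of the bridge from $a$ to $b$ over $[0,\Delta]$ is $P^{a,b}$. The law of the stationary diffusion on $[0,\Delta]$ is $P$, with coordinate process $Z$ and driving Wiener process $W$.

A *steering towards $a$* is a non-anticipative measurable rule that assigns to every continuous path $z$ an absolutely continuous path $\xi$ on $[0,s]$ with $\xi_0=a-z_0$ and $\xi_s=0$. We require that, for a known finite function $K$,
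$$
u_t=\frac{\alpha(z_t+\xi_t)-\alpha(z_t)-\dot\xi_t}{\sqrt2}
\qquad\text{satisfies}\qquad J=\int_0^s|u_t|^2dt\le K(z_0). \tag{2.3}
$$
Steerings are constructed in Sections 2.2 and 2.3. Apply the rule to $Z$, set $u_t=0$ outside $[0,s]$, and define
$$
M=\int_0^su_t\cdot dW_t,\qquad G=e^{M-J/2},\qquad \ell=M-J.
$$
The quantities $\xi^*,J^*,K^*,G^*,\ell^*$ are defined in the same way from a steering towards $b$ for the drift $\alpha^*$, applied to the path $Z_{\Delta-t}$. We abbreviate $K(Z_0)$ and $K^*(Z_\Delta)$ to $K$ and $K^*$, and assume that
$$
\eta=\nu[K]+\nu[K^*]<\infty .
$$

Novikov's condition holds given $Z_0$, so $Q=e^{2\ell}P$ is a probability measure. Under $Q$ we have $Z_0\sim\nu$ and
$$
dZ_t=\{\alpha(Z_t)+2\sqrt2\,u_t\}\,dt+\sqrt2\,dW'_t \tag{2.4}
$$
for a Wiener process $W'$. Likewise, $Q^*=e^{2\ell^*}P$ is the law of a path that is simulated backwards from $Z_\Delta\sim\nu$. The sampler has three steps.

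1. Toss a fair coin, and simulate $Z$ from $Q$ or from $Q^*$ accordingly.
2. Accept $Z$ with probability
$$
A=\frac{\exp\{-(K-J)/2-(K^*-J^*)/2\}}{\cosh(\ell-\ell^*)}. \tag{2.5}
$$
If it is rejected, return to step 1.
3. Output the path $B$ given by $B_t=Z_t+\xi_t$ for $t\le s$ and $B_t=Z_t+\xi^*_{\Delta-t}$ for $t\ge s$.

**Theorem 2.1.** *The output has the law $P^{a,b}$. The probability that a proposal is accepted is*
$$
\nu[e^{-K/2}]\;\nu[e^{-K^*/2}]\;\frac{p_\Delta(a,b)}{\nu(b)}\ \ge\ e^{-\eta}. \tag{2.6}
$$

The proof rests on the following identity.

**Lemma 2.2.** *For non-negative measurable $\varphi$, $\varphi^*$ and $F$,*
$$
E_P\big[\varphi(Z_0)\varphi^*(Z_\Delta)\,GG^*F(B)\big]=\nu[\varphi]\,\nu[\varphi^*]\,\frac{p_\Delta(a,b)}{\nu(b)}\,E^{a,b}F. \tag{2.7}
$$
*Moreover, $p_\Delta(a,b)/\nu(b)\ge e^{-\eta/2}$.*

*Proof.* It suffices to take $F=F_1F_2$, where $F_1$ and $F_2$ depend on the first and second half of the path. Under $G\cdot P$, the process $\widetilde W=W-\int u\,dt$ is a Wiener process independent of $Z_0\sim\nu$. By (2.3), on $[0,s]$,
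$$
dB_t=\alpha(B_t)\,dt+\sqrt2\,d\widetilde W_t,\qquad B_0=a.
$$
So on this interval $B$ is the diffusion started at $a$, and it is independent of $Z_0$. Since $B_s=Z_s$,
$$
E_P[\varphi(Z_0)GF_1(B)\mid Z_s=z]=\nu[\varphi]\,\frac{p_s(a,z)}{\nu(z)}\,E_s^{a,z}F_1 ,
$$
where $E^{a,z}_s$ refers to a bridge of length $s$. The same argument in reversed time, combined with (2.2), gives
$$
E_P[\varphi^*(Z_\Delta)G^*F_2(B)\mid Z_s=z]=\nu[\varphi^*]\,\frac{p_s(z,b)}{\nu(b)}\,E_s^{z,b}F_2 .
$$
Under $P$ the two halves of $Z$ are independent given $Z_s$. Multiplying the two formulas and integrating against $\nu(z)\,dz$ yields (2.7).

For the last assertion, take $\varphi=\varphi^*=F=1$. The stochastic integrals have mean zero, so Jensen's inequality gives $E_P[GG^*]\ge e^{-\eta/2}$. ∎

*Proof of Theorem 2.1.* We have $A\le1$ by (2.3). The proposal has density
$$
\tfrac12(e^{2\ell}+e^{2\ell^*})=e^{\ell+\ell^*}\cosh(\ell-\ell^*)
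$$
with respect to $P$. The product of this density and $A$ is $e^{-K/2}e^{-K^*/2}GG^*$. Lemma 2.2 now gives the law of the output and the formula in (2.6). The inequality follows from the last assertion of the lemma and $\nu[e^{-K/2}]\ge e^{-\nu[K]/2}$. ∎

### 2.2. Long time intervals

Suppose that for some real $\lambda$, both $\alpha$ and $\alpha^*$ satisfy
$$
(\alpha(x)-\alpha(y))\cdot(x-y)\le-\lambda|x-y|^2. \tag{2.8}
$$
Negative values of $\lambda$ are allowed, so all Lipschitz drifts and the usual double-well drifts are covered. Expressions in $\lambda$ are defined by continuity at $\lambda=0$. Assume that $m_a=\int|a-y|^2\nu(y)\,dy$ is finite.

**Theorem 2.3.** *Under (2.8) there are steerings with $K(y)=k|a-y|^2$ and $K^*(y)=k|b-y|^2$, where $k=\lambda/(e^{\lambda\Delta}-1)$. The acceptance probability is then at least*
$$
\exp\Big\{-\frac{\lambda\,(m_a+m_b)}{e^{\lambda\Delta}-1}\Big\}.
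$$
*In particular, the expected number of proposals is bounded uniformly in $\Delta\ge1$. If $\lambda>0$, the rejection probability is $O(e^{-\lambda\Delta})$.*

*Proof.* Let $g(t)=(e^{2\lambda s}-e^{2\lambda t})/(e^{2\lambda s}-1)$, and solve
$$
\dot\zeta_t=\frac{\alpha(z_t+g(t)\zeta_t)-\alpha(z_t)}{g(t)},\qquad\zeta_0=a-z_0 .
$$
By (2.8), $|\zeta_t|\le e^{-\lambda t}|a-z_0|$, so the solution exists on $[0,s)$. The path $\xi=g\zeta$ has a bounded derivative and tends to zero at $s$, and $\sqrt2\,u=-g'\zeta$. Hence
$$
J\le\tfrac12|a-z_0|^2\int_0^sg'(t)^2e^{-2\lambda t}dt=k|a-z_0|^2 .
$$
The rest follows from Theorem 2.1 and the inequality $k\le|\lambda|+1/\Delta$. ∎

With this steering, the forward proposal has a simple form. On $[0,s)$ it solves
$$
\begin{aligned}
dZ_t&=\{\alpha(Z_t)+2\gamma_t(B_t-Z_t)\}\,dt+\sqrt2\,dW_t',\\
dB_t&=\{\alpha(B_t)+\gamma_t(B_t-Z_t)\}\,dt+\sqrt2\,dW_t',
\end{aligned}
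\qquad \gamma_t=\frac{2\lambda}{e^{2\lambda(s-t)}-1},
$$
and afterwards $Z$ follows (2.1). For the Ornstein–Uhlenbeck drift $\alpha(x)=-x$ and $a=b=0$, the probability (2.6) equals $\tanh(\Delta/2)^{d/2}$, which already displays the scale $de^{-\Delta}$.

### 2.3. Simulation without discretization error

So far we have assumed that we can draw from $\nu$, solve (2.4) and evaluate (2.5). We now remove all three assumptions.

For $\kappa\ge1$ and $H\ge0$, let $\mathcal V(d,\kappa,H)$ be the class of $C^2$ potentials on $\mathbb R^d$ with the following properties. First, $\nabla V(0)=0$. Second, the Hessian is bounded by $\kappa$ and is $\kappa$-Lipschitz, both in operator norm. Third,
$$
(\nabla V(x)-\nabla V(y))\cdot(x-y)\ge|x-y|^2-H|x-y|. \tag{2.9}
$$
For $H=0$ this is strong convexity. For $H>0$ it allows Lipschitz perturbations, and thus multimodal laws such as Gaussian mixtures. We take $\alpha=-\nabla V$.

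A *query* returns $V$, $\nabla V$ and $\nabla^2V$ at one point. The *cost* of an algorithm is the number of queries plus the number of elementary operations. The latter are real arithmetic, elementary functions, uniform and normal draws, and two operations on a scalar Brownian bridge: revealing its value at a given time, and deciding whether it leaves a given interval during a given period. These two operations do not involve $V$. They can be performed exactly, consistently with all earlier answers, in almost surely finite time; see Beskos, Peluchetti and Roberts [9] and Pollock, Johansen and Roberts [22].

**Theorem 2.4.** *Let $R\ge\sqrt d$, $|a|,|b|\le R$ and $\Delta\ge1$. There is an algorithm that, for every $V\in\mathcal V(d,\kappa,H)$, returns a path with law exactly $P^{a,b}$ at an expected cost of at most*
$$
C_H\,\Delta\,(\kappa R)^C\exp(CR^2e^{-\Delta}).
$$
*Here $C$ is universal and $C_H$ depends only on $H$. The path can be revealed at any finite set of times without further queries.*

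In this subsection $\Pi$ denotes a computable quantity of the form $C_H(\kappa R)^C$, which may change from line to line. We may assume that $V(0)=0$. Put
$$
s_0=\tfrac12\lfloor\min(\Delta,\,1+2\log R)\rfloor\in[\tfrac12,s],\qquad r=|a-z_0|.
$$
We need four lemmas. The first gives a steering that can be computed in finitely many steps. An Euler scheme with fixed steps would not do, because its error is small only with high probability, whereas (2.3) must hold for every path.

**Lemma 2.5.** *There is a piecewise linear steering with finitely many knots that vanishes after time $s_0$, satisfies $|\xi_t|+|\dot\xi_t|\le\Pi(1+r)$, and has*
$$
K(z_0)=\tfrac12(6e^{-s_0}r+5H)^2+(1+r^2)/R^2. \tag{2.10}
$$
*If $z$ is $\frac14$-Hölder on $[0,s_0]$ with constant $\Xi\ge1$, there are at most $\Pi\,\Xi^4$ knots.*

*Proof.* Let $h_0=1/(2n)$, where the integer $n$ is chosen below and satisfies $h_0\kappa^2s_0\le\frac12$. Define $t_0=0$ and $t_{j+1}=t_j+h_j$. Call step $j$ *bad* if, during it, some coordinate of $z$ moves further than $h_0$ from its value at $t_j$. Put $h_{j+1}=h_j/2$ after a bad step, and $h_{j+1}=h_j$ otherwise.

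The bad steps have total length at most $2h_0$. By uniform continuity there are finitely many steps, and $s_0-\frac12$ and $s_0$ are knots. A step of length $h$ can be bad only if $\Xi h^{1/4}>h_0$. This gives the bound on the number of knots, since we shall have $n\le\Pi$.

Write $z_j,\xi_j$ for the values at $t_j$, and let $v=6e^{-s_0}r+5H$. Define
$$
\xi_j'=\xi_j+h_j\{\alpha(z_j+\xi_j)-\alpha(z_j)\}.
$$
If $t_j<s_0-\frac12$, put $\xi_{j+1}=\xi_j'$. Otherwise obtain $\xi_{j+1}$ by moving $\xi_j'$ the distance $\min(h_jv,|\xi'_j|)$ towards the origin. Interpolate linearly. The rule is non-anticipative.

Expanding $|\xi_j'|^2$ and using (2.9) gives
$$
|\xi_j'|\le(1-\lambda_0h_j)|\xi_j|+h_jH,\qquad\lambda_0=1-h_0\kappa^2/2\ge\tfrac12 .
$$
Hence $|\xi_j|\le e^{-\lambda_0t_j}r+2H$, and the bounds on $\xi$ and $\dot\xi$ follow. At time $s_0-\frac12$ we have $|\xi|\le3e^{-s_0}r+2H=(v-H)/2$. From then on $|\xi_{j+1}|\le(|\xi_j|-h_j(v-H))_+$, so $\xi_{s_0}=0$.

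On step $j$ we have $\sqrt2\,u_t=(\xi_j'-\xi_{j+1})/h_j+e_t$, where
$$
e_t=\{\alpha(z_t+\xi_t)-\alpha(z_t)\}-\{\alpha(z_j+\xi_j)-\alpha(z_j)\}.
$$
The first term vanishes before time $s_0-\frac12$ and has norm at most $v$ afterwards. The bound $|e_t|\le\Pi(1+r)$ holds on all steps, and $|e_t|\le\Pi(1+r)h_0$ holds on steps that are not bad. Thus
$$
J\le\tfrac12v^2+\Pi(1+r)^2(s_0h_0^2+2h_0),
$$
with $\Pi$ independent of $h_0$. A suitable $n\le\Pi$ gives (2.10). ∎

Next we avoid drawing from $\nu$. We use the following consequence of Girsanov's theorem and Itô's formula. On $[t_1,t_2]$, the diffusion with drift $-\nabla\Phi_t$ has density
$$
\exp\Big\{-\tfrac12\big(\Phi_{t_2}(Z_{t_2})-\Phi_{t_1}(Z_{t_1})\big)-\int_{t_1}^{t_2}U_t(Z_t)\,dt\Big\},
\quad U=\tfrac14|\nabla\Phi|^2-\tfrac12\operatorname{tr}\nabla^2\Phi-\tfrac12\partial_t\Phi, \tag{2.11}
$$
with respect to the process with zero drift and the same initial point.

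Extend the time interval to $[-T,\Delta+T]$. Let $\beta_t$ equal one on $[0,\Delta]$ and decrease linearly to zero at the two new ends. Put
$$
D(z)=V(z)-\tfrac12|z|^2,\qquad V_t(z)=\tfrac12|z|^2+\beta_tD(z),\qquad\nu_t\propto e^{-V_t}.
$$
Each $V_t$ belongs to $\mathcal V(d,\kappa,H)$. We define two laws on the extended interval.

- Under $\widetilde P$, the middle part has law $P$. Given this part, the two outer parts are run independently outwards from $Z_0$ and $Z_\Delta$ with drift $-\nabla V_t$.
- Under $\widetilde Q$, the point $Z_{-T}$ is standard normal, and $Z$ is run forwards with drift $-\nabla V_t+2\sqrt2\,u_t$.

The law $\widetilde Q^*$ is defined like $\widetilde Q$, in reversed time.

We have $z\cdot\nabla V_t(z)\ge|z|^2-H|z|$ and $|u_t|\le\Pi(1+r)$. Itô's formula therefore shows that $E|Z_0|^2\le2d+H^2$ under both $P$ and $\widetilde Q$, so that
$$
\max(\nu[K],E_{\widetilde Q}K)\le CR^2e^{-\Delta}+C_H. \tag{2.12}
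$$
It also shows that under $\widetilde Q$ each fixed moment of $|Z_t|$ is at most $\Pi$, uniformly in $t$, $\Delta$ and $T$. By Kolmogorov's criterion, the same is true of the supremum and the $\frac14$-Hölder constant of $Z$ on any interval of length one.

**Lemma 2.6.** *We have $d\widetilde Q/d\widetilde P=e^{\omega+2\ell}$, where*
$$
\omega=\frac1T\int_{-T}^0\{D(Z_t)-\nu_t[D]\}\,dt .
$$
*One can choose $T$ with $4\kappa\le T\le\Pi$ such that $E_{\widetilde Q}\,\omega\le1$.*

*Proof.* The factor $e^\omega$ is the identity of Crooks [16]. To verify it, apply (2.11) on $[-T,0]$ in both directions, and recall that Brownian motion started from Lebesgue measure is invariant under time reversal. Once the initial densities are included, the two expressions differ only in the sign of $\partial_tV_t=D/T$ and in the normalizing constants. The constants account for the second term of $\omega$, because $\partial_t\log\int e^{-V_t}=-\nu_t[D]/T$. Given $Z_0$, the rest of the path contributes $e^{2\ell}$.

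Eberle [18] proved that under (2.9) the Langevin semigroup contracts the Wasserstein distance $W_1$ over time $t$ by a factor $C_He^{-c_Ht}$, where $c_H>0$ and $C_H$ depend only on $H$. Equivalently, it multiplies Lipschitz constants by at most this factor.

Fix $t\in[-T,0]$, let $\mathsf P$ be the semigroup of the frozen potential $V_t$, and let $f$ be 1-Lipschitz. Extend $Z$ to times before $-T$ as a stationary Ornstein–Uhlenbeck process, with $\beta=0$ there. For $t'<t$,
$$
\Big|\frac{d}{dt'}E\,\mathsf P_{t-t'}f(Z_{t'})\Big|
=\big|E\,(\nabla V_t-\nabla V_{t'})\cdot\nabla\mathsf P_{t-t'}f(Z_{t'})\big|
\le\frac{\Pi}{T}(t-t')e^{-c_H(t-t')}.
$$
Integrating over $t'\in(-\infty,t)$, we find that the law of $Z_t$ is within $W_1$-distance $\Pi/T$ of $\nu_t$. Also
$$
|D(z)-D(z')|\le2\kappa(|z|+|z'|)^{3/2}|z-z'|^{1/2}.
$$
The Cauchy–Schwarz inequality and the moment bounds give $|ED(Z_t)-\nu_t[D]|\le\Pi T^{-1/2}$, and the claim follows. ∎

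We fix this value of $T$.

**Lemma 2.7.** *A path with law $\widetilde Q$ can be generated, as a finite concatenation of accepted Brownian bridges, at expected cost at most $\Delta\Pi$.*

*Proof.* Include $\Delta$ and the two ends among the knots. Given the path up to a knot, the drift until the next knot is $-\nabla\Phi_t$ for a known function $\Phi$. Outside $[0,s_0]$ we have $\Phi_t=V_t$. On $[0,s_0]$,
$$
\Phi_t=V+2\Theta_t,\qquad\Theta_t(z)=V(z+\xi_t)-V(z)+\dot\xi_t\cdot z .
$$
Read $r$ as zero before time $0$. The function $U$ in (2.11) satisfies $U\ge-\Pi(1+r)^2$. On the outer parts this follows from $|\nabla V_t|^2\ge\frac12|z|^2-H^2$, $|D|\le\kappa|z|^2$ and $T\ge4\kappa$. On $[0,s_0]$ it follows from $|\partial_t\Phi|\le\Pi(1+r)(|\nabla\Phi|+1+r)$. On $[s_0,\Delta]$ it is immediate.

Suppose that the path has been generated up to $Z_t=z$. Put $\Lambda=\Pi(1+r+|z|)^2$, and let $\tau$ be the smaller of $1/\Lambda$ and the time to the next knot. If $\Pi$ is large enough, then throughout this period and for all $z'$,
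$$
-\Lambda\le U(z')\le\Lambda(1+|z'-z|^2),\qquad|\Phi_{t+\tau}(z')-\Phi_t(z)|\le2+\frac{|z'-z|^2}{4d\tau}.
$$
Draw $z'$ from the normal law with mean $z$ and variance $2\tau/(1-\frac1{2d})$ in each coordinate. Join $z$ to $z'$ by a bridge of $\sqrt2\,W$. Accept this piece with probability
$$
\exp\Big\{-\tfrac12\big(\Phi_{t+\tau}(z')-\Phi_t(z)\big)-1-\frac{|z'-z|^2}{8d\tau}\Big\}\;
\exp\Big\{-\int_t^{t+\tau}(U+\Lambda)\Big\},
$$
and repeat until a piece is accepted. Both factors are at most one, and by (2.11) the accepted piece has the required law.

The total exponent is at least $-4-|z'-z|^2/(4d\tau)-\sup|Z-z|^2$. Its mean is bounded below by a universal constant, so by Jensen's inequality the expected number of attempts is bounded.

The second factor is realized by Poisson thinning. Find the smallest integer $m$ such that all coordinates stay within $m$ of their initial values, and use the rate $\Lambda(2+dm^2)$. This takes $O(d)$ Poisson points on average.

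Finally, the number of pieces that start in a unit interval is at most $1+\sup\Lambda$ plus the number of knots there. By the moment bounds and Lemma 2.5, its mean is at most $\Pi$. ∎

Let $\widetilde A=e^{-y}/\cosh x$, where
$$
x=\ell-\ell^*+\tfrac12(\omega-\omega^*),\qquad y=\tfrac12(K-J+K^*-J^*)\ge0 .
$$
The unknown terms $\nu_t[D]$ cancel in $\omega-\omega^*$.

**Lemma 2.8.** *Given a path from $\widetilde Q$ or $\widetilde Q^*$, an event of conditional probability $\widetilde A/(2e^3)$ can be generated. The cost, averaged over the path, is at most $\Pi$.*

*Proof.* Compute both steerings. Since $u=-\nabla\Theta/\sqrt2$, Itô's formula shows that the increment of $M$ between two consecutive knots is
$$
-\tfrac12\big[\Theta_t(Z_t)\big]_{t_j}^{t_{j+1}}+\tfrac12\int_{t_j}^{t_{j+1}}\big(\partial_t\Theta+\operatorname{tr}\nabla^2\Theta-\nabla\Theta\cdot\nabla V\big)(Z_t)\,dt .
$$
Let $\mathcal T=[-T,s_0]\cup[\Delta-s_0,\Delta+T]$. It follows that each of $x$ and $y$ is a computable finite sum plus an integral $\int_{\mathcal T}f(t,Z_t)\,dt$, where $f$ can be evaluated with two queries.

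Find a bound $m\ge1$ for $\sup_{\mathcal T}|Z|$ by doubling the size of a cube. Between knots and for $|z|\le m$, the function $f$ has Lipschitz constant at most $\Pi m^C$. This is where the Lipschitz condition on the Hessian is used. Bisect the intervals between knots until their lengths, and the oscillations of $Z$ on them, guarantee that $f(t,Z_t)$ varies by at most $1/|\mathcal T|$ on each. The work is bounded by $\Pi$ times a fixed power of the supremum and Hölder constant of $Z$ on $\mathcal T$, so its mean is at most $\Pi$.

Riemann sums now give $x=x_0+x_1$ and $y=y_0+y_1$. Here $x_0,y_0$ are known, and $x_1,y_1$ are integrals over $\mathcal T$ of computable functions bounded by $1/|\mathcal T|$. Poisson thinning with two points on average gives coins with probabilities $e^{-1-x_1}$ and $e^{-1-y_1}$. Since $\cosh$ is even, we may assume that $x_0\ge0$. Also $y_0+1\ge y\ge0$. We therefore have coins with probabilities $q=e^{-1-x}$ and $e^{-2-y}$.

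Now apply the two-coin algorithm [19]. With probability $1/(1+e^2)$ report success. Otherwise toss two $q$-coins, report failure if both show heads, and start again if not. This takes at most $1+e^2$ rounds on average, and succeeds with probability $1/(1+e^2q^2)$. Three independent coins then give the probability
$$
e^{-2-y}\cdot q\cdot\frac1{1+e^2q^2}=\frac{\widetilde A}{2e^3}. \qquad ∎
$$

*Proof of Theorem 2.4.* Propose from $\frac12(\widetilde Q+\widetilde Q^*)$ by Lemma 2.7, accept by Lemma 2.8, and output $B$. By Lemma 2.6 and the calculation in the proof of Theorem 2.1, an accepted proposal has the sub-probability density
$$
(2e^3)^{-1}\,e^{(\omega-K)/2}\,e^{(\omega^*-K^*)/2}\,GG^*
$$
with respect to $\widetilde P$. Integrate out the outer parts, and apply Lemma 2.2 with $\varphi(z)=E_{\widetilde P}[e^{(\omega-K)/2}\mid Z_0=z]$ and the corresponding $\varphi^*$. This shows that the output has the law $P^{a,b}$.

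By Jensen's inequality,
$$
\nu[\varphi]=E_{\widetilde Q}\,e^{-(\omega+K)/2}\ge\exp\big(-\tfrac12-\tfrac12E_{\widetilde Q}K\big).
$$
Hence, by Lemma 2.2 and (2.12), a proposal is accepted with probability at least $\exp(-CR^2e^{-\Delta}-C_H)$. Each trial has expected cost at most $\Delta\Pi$, and Wald's identity completes the proof. ∎

## 3. Lower bounds

In this section only queries are counted. Algorithms may be randomized and adaptive, and a query may return all existing derivatives at the chosen point. We say that an algorithm *samples time $t$ with error $\varepsilon$* if the law of its output is within total variation distance $\varepsilon$ of the law of the bridge at time $t$.

We study two families of diffusions. In both, the bridge visits a region that an algorithm is unlikely to find. Write points as $(x,y)\in\mathbb R\times\mathbb R^{d-1}$, and let $\theta$ be a unit vector in $\mathbb R^{d-1}$.

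We need two Gaussian facts. First, there is a universal $L\ge1$ with the following property. If $Y$ is a scalar Ornstein–Uhlenbeck bridge from $0$ to $0$, with noise $\sqrt2$ and rate in $[1,2]$, then on any period of length one
$$
E\exp(\sup Y_t^2/L)\le2. \tag{3.1}
$$
For the stationary process this follows from Fernique's theorem. It passes to the bridge by Jensen's inequality, because the stationary process is the sum of the bridge and an independent centred process. Second, if $\gamma$ is a centred Gaussian measure, $\mathcal E$ is a symmetric set and $h$ has Cameron–Martin norm $\|h\|$, then the Cameron–Martin formula gives
$$
\gamma(\mathcal E+h)\ge e^{-\|h\|^2/2}\gamma(\mathcal E). \tag{3.2}
$$

Fix a smooth non-decreasing function $S$ that is zero on $(-\infty,0]$, is one on $[1,\infty)$, and has $S'\ge1$ on $[\frac14,\frac34]$. Let $\chi(t)$ be one for $|t|\le\frac14$, zero for $|t|\ge\frac12$, and linear in between. For a number $1\le r\le\sqrt d/3$, define
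$$
N_\theta=\{(x,y):\theta\cdot y\ge r,\ |y|^2\le5Ld\},\qquad
\psi_\theta(y)=S\Big(\frac{\theta\cdot y}r-1\Big)\,S\Big(5-\frac{|y|^2}{Ld}\Big).
$$
The function $\psi_\theta$ vanishes outside $N_\theta$. It equals one if $\theta\cdot y\ge2r$ and $|y|^2\le4Ld$. Its derivatives of order $j\le3$ have operator norm at most $Cr^{-j}$, and $|y\cdot\nabla\psi_\theta|+|\operatorname{tr}\nabla^2\psi_\theta|\le C$.

**Lemma 3.1.** *Consider models indexed by $\theta$, each of which agrees with one fixed model outside $N_\theta$. Suppose that, for every $\theta$, an algorithm makes at most $n$ queries on average and outputs a point of $N_\theta$ with probability at least $2\varepsilon$. Then $n\ge\varepsilon^2e^{r^2/(20L)}-\varepsilon$.*

*Proof.* Let $\theta$ be uniform on the sphere. By the usual bound for spherical caps, a fixed point lies in $N_\theta$ with probability at most
$$
\exp\{-(d-1)r^2/(10Ld)\}\le e^{-r^2/(20L)}. \tag{3.3}
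$$
By Markov's inequality, with probability at least $\varepsilon$ the algorithm stops within $n/\varepsilon$ queries and outputs a point of $N_\theta$. Run it with the same random numbers on the fixed model. The two runs agree until a point of $N_\theta$ is queried or output, and the second run is independent of $\theta$. Hence $\varepsilon\le(n/\varepsilon+1)e^{-r^2/(20L)}$. ∎

### 3.1. A reversible bridge

A bridge from a distant point back to the same point descends towards the mode and turns at a distance of order $\rho=\sqrt d\,e^{-\Delta/2}$ from it. It spends a time of order $\sqrt w$ within $w\rho$ of the turning point. We place a perturbation of width $w\rho$ beside that point. In terms of log-probability, a detour through it costs order $w^2\rho^2$ and gains order $w^{3/2}\rho^2$, so the gain dominates when $w$ is small.

**Theorem 3.2.** *For every $\kappa>1$ there are $c,C',\varepsilon>0$ with the following property. Let $d\ge2$, $\Delta\ge1$ and $de^{-\Delta}\ge C'\log d$. Then there are end-points $a=b$ with $|a|\le\sqrt d$ and a time $t$ such that any algorithm that samples time $t$ with error $\varepsilon$ for all $V\in\mathcal V(d,\kappa,0)$ makes, for some such $V$, at least $\exp(c\,de^{-\Delta})$ queries on average.*

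*Proof.* Let $\delta=\min\{\frac18,(\kappa-1)/5\}$, $\rho=\sqrt d\,e^{-s}$ and $r=w\rho$. The number $w\le\frac14$ is fixed below and depends only on $\kappa$. Afterwards $C'$ is taken large. Then $\Delta\le\log d$, and both $d$ and $r^2/(1+\Delta)$ are as large as we wish. Constants called $C$ are universal.

*The potentials.* Define $v$ up to a constant by
$$
v'(x)=\sqrt{x^2-\delta}\quad(x\ge\tfrac12),\qquad v'(x)=\frac{x/2-\delta}{\sqrt{1/4-\delta}}\quad(x\le\tfrac12).
$$
Then $v''$ is Lipschitz, $1\le v''\le1+4\delta$, and $v''\ge1+\delta/8$ on $(-\infty,2]$. Moreover,
$$
v'(x)^2-x^2+\delta=\frac{\delta\,(\frac12-x)_+^2}{1/4-\delta}. \tag{3.4}
$$
Thus $v$ has convexity to spare, while on $[\frac12,\infty)$ its squared gradient differs from $x^2$ only by a constant. Put
$$
V_0(x,y)=\rho^2v(x/\rho)+\tfrac12(1+\delta)|y|^2,\qquad V_\theta=V_0+\Psi,\qquad\Psi=\iota r^2f(x)\psi_\theta(y),
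$$
where
$$
f(x)=S\Big(\frac{2x}\rho\Big)\,S\Big(\frac12+\frac{\rho-x}{4r}\Big).
$$
The function $\Psi$ is supported in $N=N_\theta\cap\{0\le x\le2\rho\}$, and $\|\nabla^2\Psi\|\le C\iota$. Choose $\iota\in(0,1]$, depending only on $\delta$, so that this bound is at most $\delta/8$. The eigenvalues of $\nabla^2V_\theta$ then lie in $[1,1+5\delta]$, and the Lipschitz constant of $\nabla^2V_\theta$ is at most $C/r\le1$.

All these potentials have their minimum at $(2\delta\rho,0)$. After translating this point to the origin, they belong to $\mathcal V(d,\kappa,0)$. Take $a=b=(\rho\cosh s,0)$, which is within $\sqrt d$ of the minimum.

*The bridge.* Let $P_\theta$ be the bridge law for $V_\theta$. Let $P^\circ$ be the Ornstein–Uhlenbeck bridge law for the potential $\frac12x^2+\frac12(1+\delta)|y|^2$, with the same end-points. Its mean is $(\rho\cosh(t-s),0)$. By (2.11),
$$
\frac{dP_\theta}{dP^\circ}=\frac{e^F}{\mathcal Z},\qquad F=\int_0^\Delta\phi(X_t)\,dt,\qquad\mathcal Z=E^\circ e^F,
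$$
where, with $v$ and its derivatives evaluated at $x/\rho$,
$$
\phi=-\frac{\rho^2}4\Big(v'^2-\frac{x^2}{\rho^2}+\delta\Big)+\frac{v''-1}2-\frac\rho2v'\,\partial_x\Psi
+\Big\{-\frac{1+\delta}2\,y\cdot\nabla_y\Psi-\frac{|\nabla\Psi|^2}4+\frac{\operatorname{tr}\nabla^2\Psi}2\Big\}. \tag{3.5}
$$
The term in braces has absolute value at most $Cr^2$, and it vanishes where $\theta\cdot y\le r$. By (3.4),
$$
\phi\le1+C_1r^2\,1_N,\qquad C_1=C/w. \tag{3.6}
$$

*The gain from a detour.* Let $\mathcal E$ be the event that, for all $t$,
$$
|x_t-\rho\cosh(t-s)|\le r/2,\qquad|\theta\cdot y_t|\le r,\qquad|y_t|^2\le Ld .
$$
By (3.1),
$$
P^\circ(\mathcal E)\ge1-\lceil\Delta\rceil\big(4e^{-r^2/(4L)}+(2/e)^d\big)\ge\tfrac12 .
$$
Shift $\mathcal E$ by adding $3r\chi(t-s)\theta$ to $y_t$. By (3.2), the shifted event has probability at least $\frac12e^{-Cr^2}$.

On the shifted event $x_t\ge7\rho/8$. Hence the first term of (3.5) vanishes, and the second and third are non-negative. The term in braces vanishes for $|t-s|\ge\frac12$. For $|t-s|\le\sqrt w/2$ we have $|x_t-\rho|\le r$, $\psi_\theta(y_t)=1$, $f'(x_t)\le-1/(4r)$ and $v'\ge\frac12$. During this period the third term is at least $\iota\rho r/16$. Consequently
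$$
\log\mathcal Z\ge\Big(\frac{\iota}{16\sqrt w}-C\Big)r^2\ge r^2, \tag{3.7}
$$
where $w$ is now fixed so that the last inequality holds.

*The time of the detour.* Let $O=\int_0^\Delta P_\theta(X_t\in N)\,dt$. By (3.6) and (3.7), the relative entropy satisfies
$$
0\le\mathrm{KL}(P_\theta\,|\,P^\circ)=E_\theta F-\log\mathcal Z\le\Delta+C_1r^2O-r^2 .
$$
Since $r^2\ge2(\Delta+1)$, we obtain $O\ge1/(2C_1)$ and $\mathrm{KL}+\log2\le C_1r^2O$.

Under $P^\circ$, the variable $x_t$ has variance at most one. For $|t-s|\ge2$ this gives
$$
P^\circ(X_t\in N)\le\exp\{-\tfrac12\rho^2(\cosh(t-s)-2)^2\}.
$$
The entropy inequality for events and the bound $r\le\rho$ yield
$$
P_\theta(X_t\in N)\le\frac{\mathrm{KL}+\log2}{-\log P^\circ(X_t\in N)}\le\frac{2C_1O}{(\cosh(t-s)-2)^2}.
$$
So there is a $t_0$, depending only on $C_1$, such that the times with $|t-s|>t_0$ contribute at most $O/2$ to $O$. It follows that for some $t$,
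$$
P_\theta(X_t\in N_\theta)\ge\frac1{8C_1t_0}=:3\varepsilon .
$$
By rotational symmetry, the same $t$ works for all $\theta$. Lemma 3.1, with $r^2=w^2de^{-\Delta}$, completes the proof. ∎

**Corollary 3.3.** *Fix $\kappa>1$ and $H\ge0$. Let $\mathcal N(d,\Delta)$ be the infimum, over exact bridge samplers, of the largest expected cost over $V\in\mathcal V(d,\kappa,H)$ and $|a|,|b|\le\sqrt d$. Then (1.1) holds for all $d\ge2$ and $\Delta\ge1$, with positive constants depending only on $\kappa$ and $H$.*

*Proof.* The upper bound is Theorem 2.4. The lower bound is Theorem 3.2 if $de^{-\Delta}\ge C'\log d$. Otherwise it follows from $\mathcal N\ge1$. ∎

### 3.2. A non-reversible bridge

The sampler of Section 2 uses the reversed drift $\alpha^*$, and the method of [10] also needs the reversed dynamics. Suppose now that queries give access only to $\alpha$ and its derivatives. Then long intervals are of no help, even when the drift is strictly contractive.

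**Theorem 3.4.** *For every $\delta\in(0,1)$ there are $c>0$ and $d_0$ with the following property. Let $d\ge d_0$, $\Delta\ge1$, $a=0$ and $b=(\sqrt d,0)$. Consider the drifts $\alpha(z)=-z+h(z)$, where $h$ is smooth and $\delta$-Lipschitz and $h(0)=0$. There is a time $t$ such that any algorithm that samples time $t$ with error $1/120$ for all these drifts makes, for one of them, at least $e^{cd}$ queries on average.*

*Proof.* Take $h(x,y)=(\iota r\psi_\theta(y),0)$, where $\iota\in(0,1]$ depends only on $\delta$ and is so small that $h$ is $\delta$-Lipschitz. Let $r=c_0\iota\sqrt d$, with $c_0$ a small universal constant.

The component $y$ is an Ornstein–Uhlenbeck process. Given its path, $x_\Delta$ is normal with variance $\sigma^2=1-e^{-2\Delta}\in[\frac12,1]$ and mean $\iota rO$, where
$$
O=\int_0^\Delta e^{-(\Delta-t)}\psi_\theta(y_t)\,dt\in[0,1].
$$
Under the bridge law $P_\theta$, the path $y$ therefore has density $e^F/\mathcal Z$ with respect to the Ornstein–Uhlenbeck bridge from $0$ to $0$, where
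$$
F=\frac{2\sqrt d\,\iota rO-(\iota rO)^2}{2\sigma^2}.
$$
With $\Gamma=\iota r\sqrt d$, we have $\frac12\Gamma O\le F\le2\Gamma O$.

Consider the event that $|\theta\cdot y_t|\le r$ and $|y_t|^2\le Ld$ throughout $[\Delta-1,\Delta]$. By (3.1), it has reference probability at least $\frac12$ for large $d$. After the shift by $3r\chi(t-\Delta+\frac12)\theta$, it implies $O\ge1/(2e)\ge\frac16$. Hence, by (3.2),
$$
\log\mathcal Z\ge\Gamma/12-Cr^2-\log2\ge\Gamma/20
$$
if $c_0$ is small and $d$ is large.

Relative entropy is non-negative, so $2\Gamma E_\theta O\ge E_\theta F\ge\log\mathcal Z$. Thus $E_\theta O\ge1/40$, and $P_\theta(X_t\in N_\theta)\ge1/40$ for some $t$, which by symmetry does not depend on $\theta$. Now apply Lemma 3.1. None of the constants depends on $\Delta$. ∎

## 4. Likelihood inference

Suppose that a diffusion is observed at times $0,\Delta,\dots,n\Delta$. In the EM-algorithms of Beskos, Papaspiliopoulos, Roberts and Fearnhead [8] and of Bladt and Sørensen [12], the E-step is an expectation over bridges. Theorem 2.4 supplies independent exact draws for this step, so no burn-in is needed.

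The proposals of Section 2.1 also estimate the likelihood itself, in the spirit of the two-sided free energy estimators of Bennett [5]. For one proposal from $\frac12(Q+Q^*)$, with no rejection step, define
$$
\hat p=\nu(b)\,\frac{\exp\{(J+J^*)/2\}}{\cosh(\ell-\ell^*)}.
$$
Like Section 2.1, this estimator is defined in continuous time. It requires the normalized density $\nu$.

**Theorem 4.1.** *The estimator $\hat p$ is positive and unbiased for $p_\Delta(a,b)$. For the steerings of Theorem 2.3, with $\lambda>0$ and $e^{\lambda\Delta}\ge3$,*
$$
\frac{E\hat p^2}{p_\Delta(a,b)^2}\le\exp\Big\{\frac{3\lambda(m_a+m_b)}{2(e^{\lambda\Delta}-1)}\Big\}.
$$

*Proof.* The product of $\hat p$ and the proposal density is $\nu(b)GG^*$, so Lemma 2.2 gives unbiasedness. Since $\hat p\le\nu(b)e^{(K+K^*)/2}$, the same lemma gives
$$
\frac{E\hat p^2}{p_\Delta(a,b)^2}\le\nu[e^{K/2}]\,\nu[e^{K^*/2}]\,\frac{\nu(b)}{p_\Delta(a,b)}\le\nu[e^{K/2}]\,\nu[e^{K^*/2}]\,e^{\eta/2}.
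$$
As $2\nabla\log\nu=\alpha+\alpha^*$, the density $\nu$ is $\lambda$-strongly log-concave, and so it satisfies a logarithmic Sobolev inequality with constant $1/\lambda$. By Aida, Masuda and Shigekawa [1] (see also Bobkov and Götze [14]), every 1-Lipschitz $f$ then satisfies
$$
\nu[e^{tf^2}]\le\exp\Big\{\frac{t\,\nu[f^2]}{1-2t/\lambda}\Big\},\qquad0\le t<\lambda/2 .
$$
With $f(y)=|a-y|$ and $t=k/2\le\lambda/4$, this gives $\nu[e^{K/2}]\le e^{km_a}$. The same holds at $b$, and $\eta=k(m_a+m_b)$. ∎

Take $\lambda=1$ and observations within $O(\sqrt d)$ of the mode. The product of independent estimators, with one proposal for each interval, then has bounded relative variance as soon as $\Delta\ge\log(3nd)$. Below the threshold of Section 3, even a single factor of the likelihood is hard to compute.

**Theorem 4.2.** *Under the conditions of Theorem 3.2, and with the same end-points, suppose that an algorithm returns $p_\Delta(a,b)$ to within a factor $2$ with probability at least $\frac34$ for all $V\in\mathcal V(d,\kappa,0)$. Then for some such $V$ it makes at least $\exp(c\,de^{-\Delta})$ queries on average.*

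*Proof.* Let $p^\theta$ and $p^0$ be the values of $p_\Delta(a,b)$ for $V_\theta$ and $V_0$. By (2.11), $p^\theta/p^0=\mathcal Z/\mathcal Z_0$, where $\mathcal Z_0$ is defined like $\mathcal Z$ with $\Psi=0$. We have $\mathcal Z_0\le e^\Delta$, so (3.7) gives $p^\theta/p^0>4$.

Runs on $V_0$ and $V_\theta$ with the same random numbers must therefore differ with probability at least $\frac12$. They can differ only if the run on $V_0$ queries a point of $N_\theta$. Averaging over $\theta$ and using (3.3), we find that this run makes at least $\frac12e^{r^2/(20L)}$ queries on average. ∎

## 5. Conclusion

Mixing a forward and a backward proposal turns time reversal into an exact rejection sampler for diffusion bridges in any dimension. For Langevin diffusions that contract at large distances, it has no discretization error, and its cost is linear in the length of the interval and polynomial in the dimension once $\Delta\ge\log d$. The remaining factor $\exp(\Theta(de^{-\Delta}))$ cannot be avoided, even by approximate algorithms. Without access to the reversed dynamics, the worst-case cost is exponential in the dimension for every $\Delta\ge1$.

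Three questions remain open. We have treated additive noise only, and a state-dependent diffusion matrix would require another steering with a bound of the type (2.3). The lower bounds concern the worst end-points of a given norm, and the threshold may be lower for end-points drawn from the model. Finally, we have not optimized the polynomial factor in Theorem 2.4 or determined the best constant in the exponent of (1.1).
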